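# ON THE CLASSIFICATION OF q-ALGEBRAS OF KAC–MOODY TYPE

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* A q-algebra (a Nichols algebra of diagonal type) is called regular if its generators satisfy Serre relations, and continue to do so after every change of simple roots. These are the quantized Kac–Moody algebras and superalgebras in the widest sense. We classify them in every rank, whenever the parameters are not all roots of unity. A connected regular q-algebra is either of Cartan type, or it belongs to the classical series or to one of twelve exceptional families, all of them finite or affine. Several of the affine families have no counterpart among complex Lie superalgebras. At roots of unity the same list is complete up to finitely many exceptions, once the rank and the Cartan numbers are bounded.

## 1. Introduction.

Every generalized Cartan matrix defines a Kac–Moody algebra, and only a few of these algebras are finite or affine. Superalgebras behave differently. An isotropic simple root gives rise to new systems of simple roots, and it is very restrictive to ask that each of them be of Kac–Moody type. Frønsdal [F] proposed to study all these algebras, after quantization, inside the larger family of q-algebras. He pointed out that a classification of q-algebras would contain that of the quantized (super) Kac–Moody algebras. This part of his program is carried out here.

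Fix non-zero complex numbers $q_{ij}$, $1\le i,j\le N$. Operators $\partial_i$ act on the free algebra with generators $e_1,\dots,e_N$ by
$$\partial_i1=0,\qquad \partial_i(e_jx)=\delta_{ij}x+q_{ij}e_j\partial_ix .$$
The *q-algebra* is the quotient by the largest ideal without constant terms that is stable under the $\partial_i$. Its *diagram* has vertices $1,\dots,N$ with labels $q_i=q_{ii}$. Two vertices are joined by an edge, with label $\sigma_{ij}=q_{ij}q_{ji}$, whenever $\sigma_{ij}\ne1$. For $i\neq j$ the *Cartan number*
$$b_{ij}=\min\{m\ge0:\ (1+q_i+\dots+q_i^m)(1-q_i^m\sigma_{ij})=0\}\tag{1.1}$$
is finite exactly when an iterated q-commutator of $e_j$ with $e_i$ vanishes in the q-algebra [R].

Let $\chi$ be the bicharacter on $\mathbf Z^N$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. Any basis of $\mathbf Z^N$ has a diagram, with labels $\chi(\alpha,\alpha)$ and $\sigma(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha)$. If $b_{ij}$ is finite for all $j\ne i$, the *reflection at $i$* passes to the basis
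$$-\alpha_i,\qquad \alpha_j+b_{ij}\alpha_i\quad(j\ne i).$$
This is the change of simple roots for q-algebras [H1]. A diagram is *regular* if every sequence of reflections is defined; equivalently, if the q-algebra has a Weyl groupoid. Diagrams related by reflections and renumbering are *equivalent*, and the vectors in the bases so obtained are the *real roots*.

A regular diagram is *finite* if it has finitely many real roots. It is *affine* if some vector $\delta$ has positive coordinates in all these bases and the real roots fall into finitely many classes modulo $\mathbf R\delta$. Proper subdiagrams of an affine diagram are finite, since their lattices do not meet $\mathbf R\delta$ outside $0$.

There are three sources of examples. In (2) and (3), $q$ is not a root of unity.

(1) *Cartan type.* A vertex $i$ is *Cartan* if $q_i^{b_{ij}}\sigma_{ij}=1$ for all $j\neq i$. Reflection at such a vertex does not change the diagram. So a diagram of Cartan type, one in which every vertex is Cartan, is regular.

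(2) *Classical diagrams.* Choose $m\ge1$ and signs $\eta_0,\dots,\eta_m$, not all equal. Take independent vectors $v_0,\dots,v_m,\delta$, with $\sigma(v_a,v_a)=q^{\eta_a}$ and $\sigma=1$ on all other pairs. The vertices are the *chain* $\alpha_a=v_{a-1}-v_a$, $1\le a\le m$, together with

- either at most one *right end* $v_m,\ 2v_m,\ v_{m-1}+v_m$ (types B, C, D) and at most one *left end* $\delta-v_0,\ \delta-2v_0,\ \delta-v_0-v_1$ (types B, C, D);
- or the *closing vertex* $\delta+v_m-v_0$.

If $m=1$, the closing vertex is not allowed, and if there are two ends then one must be of type B. Modulo $\delta$, the label of $\pm v_a\pm v_b$ is $q^{\eta_a}$ if $\eta_a=\eta_b$, and $-1$ otherwise. The label of $\pm2v_a$ is $q^{2\eta_a}$, and that of $\pm v_a$ is either square root of $q^{\eta_a}$. These are the diagrams of the quantized superalgebras $\mathfrak{sl}$ and $\mathfrak{osp}$ and of their affine and twisted affine versions.

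(3) *Exceptional diagrams.* Rows 1–11 below are trees, made of a centre and of arms. An arm $(a_1,\dots,a_n)$ is a path leaving the centre, with vertex labels $a_1,\dots,a_n$. The edge leading from the centre's side into the vertex labelled $a_k$ has label $a_k^{-1}$. The number $\zeta$ is a primitive cube root of unity, and $z$ is any non-zero number for which no vertex label equals $1$.

| Row | Centre | Arms | Type |
|---|---|---|---|
| 1 | $-1$ | $(q),\ (z)$ | finite, $D(2,1;\alpha)$ |
| 2 | $-1$ | $(q,q^3)$ | finite, $G(3)$ |
| 3 | $-1$ | $(q,q^2),\ (q^{-3})$ | finite, $F(4)$ |
| 4 | $-1$ | $(q,q),\ (-q^{-1})$ | finite, $\mathfrak{wk}(4)$ |
| 5 | $\zeta$ | $(q)$ | finite, $\mathfrak{br}(2)$ |
| 6 | $-1$ | $(q),\ (z),\ (\pm(qz)^{-1})$ | affine |
| 7 | $-1$ | $(q,q^3),\ (q^{-4})$ | affine, $G(3)^{(1)}$ |
| 8 | $-1$ | $(q,q^2,q^2),\ (q^{-3})$ | affine, $F(4)^{(1)}$ |
| 9 | $-1$ | $(q,q),\ (-q^{-1},-q^{-1})$ | affine |
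| 10 | $\zeta$ | $(q),\ (\pm\zeta q^{-1})$ | affine |
| 11 | $-1$ | $(q,q^2),\ (-q^{-2})$ | affine |

Row 12, also affine, is the 3-cycle with vertex labels $q,-1,-1$. The two edges at the first vertex have label $q^{-1}$, and the third edge has label $-q$.

The problem is to decide whether anything else can occur:

> *Find all points of parameter space at which the q-algebra is regular.*

*Relation to other work.*

The papers [FG] and [F] determine the relations of a q-algebra in a degree below which there are no relations. A regular q-algebra is at the other extreme, since every pair of generators is constrained.

Heckenberger [H2] classified the diagrams with finitely many roots. The classical finite diagrams and rows 1–5 are in his list; the names are those of [AA]. The corresponding algebras are the ones of finite Gelfand–Kirillov dimension [AG]. Infinite Weyl groupoids and their Tits cones are studied in [CMW], but I know of no earlier classification of the q-algebras that have one.

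For complex Lie superalgebras the problem was solved by Hoyt [Ho], following [HS]. In the symmetrizable case an isotropic simple root forces finite growth, and the algebras of finite growth had been found by Kac [K] and van de Leur [Le]. The affine ones were quantized by Yamane [Y]. That theory does not cover q-algebras, which may have vertices of order greater than two, and edges labelled by roots of unity.

The plan of treating rank three first, and then adding one vertex at a time, is taken from [HS], [Ho] and [H2]. Their classifications are not used in the proof of Theorem 1.

*Summary and results.*

Call a diagram *torsion* if all its vertex and edge labels are roots of unity.

**Theorem 1.** *A connected diagram of rank $N\ge2$ that is not torsion is regular if and only if it is of Cartan type, or equivalent to a classical or an exceptional diagram. The classical and exceptional diagrams are finite or affine.*

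Thus a non-torsion Weyl groupoid that is neither finite nor affine is always that of a symmetrizable Cartan matrix. Rows 9–12, and row 6 with the minus sign, are affine families that do not come from complex Lie superalgebras: their edge labels always generate a group with torsion. I have not found them in the literature.

**Theorem 2.** *Fix $N\ge2$ and $b$. Consider connected regular torsion diagrams of rank $N$ whose Cartan numbers never exceed $b$ under reflections. With finitely many exceptions, such a diagram is of Cartan type, or is finite or affine and equivalent to one in (2) or (3), with $q$ and $z$ replaced by roots of unity.*

Sections 2–4 prove that the list is complete, and the Appendix shows that its members are regular and of the stated type. Theorem 2 is proved in Section 5. The more general problem of [F], to describe the ideal for arbitrary parameters, is not solved here.

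## 2. Odd vertices.

*2.1. Reflections and signs.*

*2.1.1. Notation.* In Sections 2–4 and in the Appendix the group $\mathbf C^\times$ is written **additively**. So $0$ stands for the number $1$, and $2a$ for $a^2$. We write $h$ for the number $-1$. The letter $\epsilon$ always denotes $0$ or $h$, so $2\epsilon=0$.

With $b_j=b_{ij}$, reflection at $i$ keeps $q_i$ and changes the other labels to
$$q_j'=q_j+b_j\sigma_{ij}+b_j^2q_i,\qquad \sigma_{ij}'=-\sigma_{ij}-2b_jq_i,$$
$$\sigma_{jk}'=\sigma_{jk}+b_k\sigma_{ij}+b_j\sigma_{ik}+2b_jb_kq_i.\tag{2.1}$$
Reflection is an involution. It preserves connectedness and the group generated by the labels, and it commutes with passing to a subdiagram that contains $i$.

A vertex with label $h$ is called *odd*. If $i$ is odd, then for its neighbours $j,k$
$$q_j'=q_j+\sigma_{ij}+h,\qquad\sigma_{ij}'=-\sigma_{ij},\qquad\sigma_{jk}'=\sigma_{jk}+\sigma_{ij}+\sigma_{ik},\tag{2.2}$$
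and all other labels are unchanged.

*2.1.2. Stipulation.* Throughout Sections 2–4, $\Gamma$ is connected, regular, of rank $N\ge 2$, not torsion and not of Cartan type. A *diagram* means one equivalent to $\Gamma$.

The labels generate a finitely generated group. Choose a homomorphism $\nu$ from this group to $\mathbf R$ whose kernel is the torsion subgroup. An element $a$ is *generic* if $\nu(a)\ne0$, and its *sign* is that of $\nu(a)$. A vertex or edge is generic, or torsion, if its label is.

By (1.1) no vertex has label $0$, and in every diagram:

> (R) *Each edge at a generic vertex $j$ has the form $-bq_j$, with $b$ a positive integer. In particular it is generic, and its sign is opposite to that of $q_j$.*

A torsion vertex with a generic edge is called *active*. Every diagram has an active vertex. Otherwise no edge would join a generic vertex to a torsion vertex, and the diagram would be torsion or of Cartan type.

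*2.1.3. Lemma.* Let $i$ be active, with label of order $n$, and let $j$ be a neighbour such that $u=-\sigma_{ij}$ is generic. Then either $n=3$ and $q_j=u$, or $n=2$ and $j$ is of one of the types
$$\text{(E)}\ \ q_j=u,\qquad\text{(O)}\ \ q_j=h,\qquad\text{(B)}\ \ 2q_j=u .$$

*Proof.* Here $b_{ij}=n-1$. Put $x=\nu(q_j)/\nu(u)$ and $x'=-\nu(q_j')/\nu(u)$. By (2.1), $x+x'=n-1$. By (R), applied before and after the reflection, both numbers lie in $\{0,1,\frac12,\frac13,\dots\}$. So either $n=3$ and $x=x'=1$, or $n=2$ and $x\in\{1,0,\frac12\}$.

If $x\neq0$, then (R) gives the stated equation. If $x=0$, then $j$ is active too, and the same argument with $i$ and $j$ exchanged shows that $q_j$ has order two. ∎

For $n=2$, reflection at $i$ changes $u$ to $-u$ and interchanges types E and O. A neighbour of type B keeps its type, and its label $a$ becomes $h-a$.

*2.1.4. Proposition.* If some diagram has an active vertex of order three, then $\Gamma$ is equivalent to row 5 or row 10.

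*Proof.* Let $q_i=\zeta$, let $j$ be as in 2.1.3, and scale $\nu$ so that $\nu(q_j)=1$. Then $q_j'=\zeta-q_j$. For any third vertex $k$, (R) and (2.1) give
$$\nu(\sigma_{jk})\le0\le\nu(\sigma'_{jk})=\nu(\sigma_{jk})-b_{ik}+2\nu(\sigma_{ik}).$$

If $\nu(\sigma_{ik})=0$, this forces $b_{ik}=0$ and $\sigma_{jk}=0$, so $k$ is adjacent to neither $i$ nor $j$.

Otherwise $\sigma_{ik}=-q_k$ and $b_{ik}=2$, so $\nu(q_k)\le-1$. Exchanging $j$ and $k$ shows that equality holds. Hence $\sigma_{jk}=\sigma_{jk}'=0$, and (2.1) gives $q_j+q_k=\zeta+\epsilon$.

The neighbours of $i$ therefore have pairwise opposite signs. So there are at most two of them, and they have no other neighbours. ∎

**From now on every active vertex, in every diagram, is odd.** In particular, if a generic vertex is adjacent to an odd one, then the integer $b$ in (R) for that edge is $1$ or $2$.

*2.2. Three vertices.*

*2.2.1. Lemma (sum rule).* If three odd vertices $i,j,k$ form a connected subdiagram with a generic edge, then $\sigma_{ij}+\sigma_{ik}+\sigma_{jk}=0$.

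*Proof.* Call the sum $S$. Let $\sigma_{ij}$ be any generic edge, named so that $k$ is adjacent to $i$. After reflection at $i$, the vertex $j$ has label $\sigma_{ij}$, and $\sigma'_{jk}=S$. By (R), either $S=0$, or $S$ is generic with sign opposite to that of $\sigma_{ij}$. The second alternative cannot hold for every generic term of the sum $S$. ∎

A *triangle* will mean three mutually adjacent odd vertices with a generic edge. Its edges add up to $0$. So at most one of them is torsion, and the generic ones do not all have the same sign.

*2.2.2. Proposition.* Let $i$ be odd, with neighbours $j$ and $k$. Put
$$u=-\sigma_{ij},\qquad w=-\sigma_{ik},\qquad t=\sigma_{jk},\qquad t'=\sigma'_{jk}=t-u-w,$$
and suppose that $u$ is generic. Even when $w$ is torsion, say that $k$ has type E if $q_k=w$, and type O if $q_k=h$. Up to exchanging $j,k$ and reflecting at $i$, one of the following holds.

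- (EE) Both have type E, and $t=0$.
- (EO) $j$ has type E, $k$ has type O, $t=-mu$, $t'=m'w$, and $(m+1)u+(m'+1)w=0$. Here $(m,m')$ is one of $(0,0),(1,0),(0,1),(1,1),(2,0),(0,2)$.
- (BE) $j$ has type B and label $a$, $k$ has type E, $t=0$, $t'=m(a+h)$, and $w=-2a-t'$. Here $m\in\{0,1,2\}$.
- (BB) Both have type B, $t=t'=0$, and $w=-u$.

Moreover, if $j$ has type B, then every neighbour of $j$ other than $i$ is a neighbour of $i$.

*Proof.* Suppose first that $j$ has type B and label $a$. By (R), $t=-m_0a$ and $t'=m(a+h)$ with $m_0,m\ge0$. For a vertex not adjacent to $i$ the two values would be equal, hence zero; this proves the last statement.

Now $w=t-t'-2a$ is generic, with sign opposite to that of $a$. If $k$ has type E or B, then (R) at $k$ gives $t=0$. If $k$ has type O or B, then (R) at $k$ after the reflection gives $t'=0$. This yields (BB), and (BE) or its reflection. In (BE) we have $m\le2$ because $k$ is odd after the reflection.

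Suppose now that neither vertex has type B. After reflecting if necessary, $j$ has type E. Then $t'$ is generic if $w$ is torsion, by (R). In that case $k$, which is a torsion vertex, is active after the reflection and hence odd, so that $k$ had type E. Whenever both have type E, the sum rule in the reflected diagram says that $t=0$.

There remains the case that $j$ has type E, $k$ has type O, and $w$ is generic. By (R), $t=-mu$ and $t'=m'w$ with $m,m'\in\{0,1,2\}$, and the equation in (EO) follows.

If $m=2$, take $k$ as the centre. Its neighbours $j$ and $i$ have types B and O, so by the first part they are not adjacent after reflection at $k$. This says that $-3u-w=0$, so $m'=0$. Symmetrically, $m'=2$ implies $m=0$. ∎

We say that $j$ and $k$ are *on the same side of $i$* if $w$ is torsion or has the sign of $u$. This is possible only in case (EE).

*2.2.3. Corollary.* Two neighbours on the same side of $i$ are both of type E or both of type O. With $i$ they form a triangle, after reflection at $i$ in the first case and before it in the second. ∎

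*2.2.4. Ranks two and three.* If $N=2$, Lemma 2.1.3 shows that $\Gamma$ is a chain, possibly with an end of type B.

Let $N=3$. In some diagram an active vertex is adjacent to both others. Indeed, if an active vertex $i$ has only one neighbour, then that neighbour is not of type B, and so it is odd before or after reflection at $i$. Proposition 2.2.2 now gives the following.

- (EE) is row 1.
- (EO) with $(0,0)$ is a chain. With $(0,1)$ or $(1,0)$ it is equivalent to a chain with an end of type C.
- (EO) with $(1,1)$ has $w=-u+\epsilon$. It is a closed chain if $\epsilon=0$, and row 12 if $\epsilon=h$.
- (EO) with $(0,2)$ becomes row 2 by reflection at $k$. The case $(2,0)$ is its reflection at $i$.
- (BE) with $m=0$ is a chain with an end of type B, and with $m=2$ it has ends of types B and C. For $m=1$, reflection at $i$ gives (EO) with $(2,0)$ and centre $k$.
- (BB) is a chain with two ends of type B.

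From now on $N\ge4$.

## 3. Triangles.

*3.1. Attaching a vertex to a triangle.*

*3.1.1. Proposition.* Let $\{1,2,3\}$ be a triangle, let $x_i$ be the edge opposite to $i$, and let $0$ be a further vertex adjacent to the triangle. There are two possibilities.

(T) The vertex $0$ is odd, and $\sigma_{0i}=x_i+\epsilon$ for $i=1,2,3$. We call the four vertices a *tetrahedron*.

(P) The vertex $0$ is a *pendant*: it is adjacent to only one vertex of the triangle, say $3$. Put $x=\sigma_{13}$, $y=\sigma_{23}$, $p=-\sigma_{03}$. Up to exchanging $1$ and $2$,
$$\text{(a) } p=x=y,\quad \text{(b) } p=2x=2y,\quad\text{(c) } p=x=2y,\quad\text{(d) } p=x=3y,\quad\text{or (e) } p=x,\ y=h .$$
In cases (b)–(e) the label of $0$ is $p$. In all cases $p$ is generic, and the generic edges of the triangle at $3$ have the sign of $p$.

*Proof.* Suppose that $0$ is odd. If it has only one neighbour $i$ in the triangle, apply the sum rule first with a generic edge at $i$, and then with the other edge at $i$. This gives (a).

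If it has at least two neighbours, the sum rule gives $\sigma_{0i}+\sigma_{0j}+x_k=0$ whenever $x_k$ is generic, where $\{i,j,k\}=\{1,2,3\}$. If $x_3$, say, is torsion, the other two equations show that $\sigma_{01}-\sigma_{02}=x_1-x_2$ is generic, so the rule applies to the third triple as well. The solutions of the three equations are those in (T).

Suppose that $0$ is torsion but not odd. Then its edges are torsion. Each vertex of the triangle has a neighbour of type O along a generic edge, so 2.2.3 makes $0$ odd, a contradiction.

Suppose that $0$ is generic, and let $i$ be a neighbour of $0$ in the triangle. By 2.2.2, each edge of the triangle at $i$ either has the sign of $q_0$ or is torsion. In the latter case it equals $h$, and $0$ has type E, by 2.2.3. Two such vertices $i$ would account for all three edges, which is impossible. So $0$ is a pendant, say at $3$.

If $0$ has type B, then 2.2.2 gives (a). If it has type E, then $p\in\{x,2x,3x\}$ or $x=h$, and likewise for $y$. When $p=x$ or $p=y$ we obtain (a), (c), (d) or (e).

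Otherwise reflect at $3$. Then $0$ is odd, and $1$ and $2$ are joined to it by the edges $x-p$ and $y-p$, on the same side. The vertex $1$ has type E, B or O according as $p=2x$, $p=3x$ or $x=h$, and similarly for $2$. Since $x$ and $y$ are not both torsion, 2.2.3 leaves only (b). ∎

*3.2. The exceptional diagrams.*

*3.2.1. Proposition.* If some diagram contains a tetrahedron, then $\Gamma$ is equivalent to row 6.

*Proof.* At each vertex of the tetrahedron the three values of $\sigma$ agree with $x_1,x_2,x_3$ modulo torsion, so edges of both signs occur there. At most one edge is missing, and each generic edge lies in a face that is a triangle.

Suppose that a fifth vertex $l$ is adjacent to a vertex $i$ of the tetrahedron. By the last statement of 3.1.1, it cannot be a pendant of every triangular face containing $i$. So it forms a tetrahedron with one such face, which we may call $\{1,2,3\}$. For each generic $x_j$, the sum rule for $\{l,0,j\}$ gives $\nu(\sigma_{l0})=-2\nu(x_j)$. This is impossible, since both signs occur among the $x_j$. Hence $N=4$.

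Number the vertices so that $x_1$ is generic, and reflect at $1$. The other three vertices become mutually non-adjacent, of type E, with labels $x_1+\epsilon,\ x_2,\ x_3$. This is row 6. ∎

From now on no diagram contains a tetrahedron. So a vertex adjacent to a triangle has exactly one neighbour in it.

**3.2.2. Theorem.** *If some diagram contains a pendant of kind (c), (d) or (e), then $\Gamma$ is equivalent to one of rows 3, 4, 7, 8, 9.*

*Proof.* Use the notation of 3.1.1, so that $p=x$ and $\sigma_{12}=-x-y$. After reflection at $3$, the vertices $0$ and $3$ are odd, $1$ has label $p$, $2$ has label $y$, and
$$\sigma_{03}=p,\quad\sigma_{13}=-p,\quad\sigma_{23}=-y,\quad\sigma_{02}=y-p\ne0,\quad\sigma_{01}=\sigma_{12}=0.\tag{3.1}$$

*Step One: other pendants.* A second pendant $\tilde0$ at $3$ would be on the same side of $3$ as $0$. After reflection at $3$, the vertices $3,0,\tilde0$ would form a triangle. By (3.1) the vertex $2$ would have two neighbours in it, which is excluded.

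The two edges of the triangle at $1$ have opposite signs, so there is no pendant at $1$. The same holds at $2$, except in case (e). There a pendant at $2$ is again of kind (e), with label $h-p$. It is unique by the preceding argument, and it is not adjacent to $0$, by (R).

*Step Two: neighbours of the pendant.* Let $l$ be adjacent to $0$ but not to the triangle, so that $\sigma_{0l}=-bp$ with $b\ge1$. In the diagram (3.1), the vertices $2$ and $l$ are on the same side of $0$. The type of $2$ is E in case (c), B in case (d), and O in case (e).

Case (d) is impossible by 2.2.3. In case (e), $\{0,2,l\}$ would be a triangle in which $3$ has two neighbours. So in cases (d) and (e), $\Gamma$ consists of the triangle and its pendants. Reflection at $2$ in case (d) gives row 7. Reflection at $1$ in case (e) gives row 4 or row 9.

In case (c), $l$ has type E, so its label is $bp$. Reflect (3.1) at $0$. Then $\{0,2,l\}$ is a triangle with $\sigma_{02}=y$ and $\sigma_{0l}=bp$. The vertex $3$ has label $p$, with $\sigma_{03}=-p$ and $\sigma_{3l}=(1-b)p$. It has only one neighbour in the triangle, so $b=1$, and it is a pendant of kind (c).

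A sixth vertex adjacent to these five cannot be adjacent to $1$, $2$ or $3$, by Step One. So it is adjacent to $0$ or to $l$. After the two reflections it is adjacent to the new triangle $\{0,2,l\}$, which contradicts Step One for that triangle.

Hence $\Gamma$ consists of the triangle, the pendant $0$, and possibly $l$. Reflection at $2$ gives row 3 or row 8. ∎

## 4. Chains.

*4.1. The remaining configurations.*

*4.1.1. Stipulation.* No diagram contains a tetrahedron, or a pendant of kind (c), (d) or (e).

Since $N\ge4$, every triangle has a pendant, necessarily of kind (a) or (b). The edges of the triangle are then $x,\ x+\epsilon,\ -2x+\epsilon$. Consequently:

> (A) *Every triangle has a unique vertex, its apex, at which its two edges have the same sign. These two edges differ by $\epsilon$. The other two vertices have no neighbours outside the triangle.*

There are no torsion edges. For otherwise some vertex would meet both a torsion edge and a generic edge. It would be active, and 2.2.3 would produce a triangle with a torsion edge.

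*4.1.2. Lemma.* Of the cases in 2.2.2, the following do not occur: (BB); (BE) with $m\geq1$; and (EO) with $(1,1)$, $(2,0)$ or $(0,2)$.

*Proof.* In case (BB), a third neighbour of $i$ would be on the same side as $j$ or $k$, contrary to 2.2.3. Every other neighbour of $j$ or $k$ is a neighbour of $i$. So $N=3$.

Consider (BE) with $m\ge1$. A third neighbour $l$ of $i$ would be on the side of $k$. After reflection at $i$, the vertex $j$ would have two neighbours in the triangle $\{i,k,l\}$. So a fourth vertex $l$ can be adjacent only to $k$, with $\sigma_{kl}=-bw$.

After reflection at $i$, the vertex $k$ is odd, and $j$ and $l$ are on the same side of it. Then $j$ does not have type B at $k$, so $m=1$. By 2.2.3 we obtain a triangle whose edges at $k$ are $h-a$ and $bw$. Their values under $\nu$ are in the ratio $1:3b$, contrary to (A).

The cases $(2,0)$ and $(0,2)$ of (EO) lead to (BE) with $m=1$, on taking another vertex as centre and reflecting.

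In the case $(1,1)$, both $t$ and $t'$ are non-zero. A third neighbour of $i$ would form a triangle with $i$ and one of $j,k$, before or after reflection at $i$. The other of $j,k$ would have two neighbours in this triangle. So $i$ has no third neighbour. The same argument applies to $k$, and, after reflection at $i$, to $j$. So $N=3$. ∎

*4.1.3. Lemma.* In case (EO) with $(m,m')=(0,1)$, every neighbour of $j$ other than $i$ is a neighbour of $i$.

*Proof.* Here $u=-2w$. Let $l$ be adjacent to $j$ but not to $i$, with $\sigma_{jl}=-bu$. After reflection at $i$, the vertex $j$ is odd, and its edges to $k$ and $l$ are $w$ and $2bw$. By 2.2.3 we obtain a triangle whose edges at $j$ have the same sign and the ratio $1:2b$. This contradicts (A). ∎

*4.2. The classical diagrams.*

In additive notation, the edge between $\alpha_a$ and $\alpha_{a+1}$ in a chain is $-\eta_aq$. So an odd vertex of the chain has opposite edges on its two sides. Any other vertex of the chain has a label equal to minus each of its chain edges.

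*4.2.1. Proposition.* Let $\Gamma'$ be a connected subdiagram of a diagram. Suppose that it contains an odd vertex $i$ with only one neighbour $j$ in $\Gamma'$. Then $\Gamma'$ is a chain with $\alpha_1=i$ and $q=\pm\sigma_{ij}$, possibly with a right end. An end of type C occurs only for $m\ge2$, and one of type D only for $m\ge3$.

*Proof.* We use induction on the number of vertices, and count only neighbours in $\Gamma'$.

If $j$ has type B, then it has no other neighbour, and it is an end of type B. Otherwise we may assume that $j$ is odd, because reflection at $i$ preserves the conclusion: it interchanges $\eta_0$ and $\eta_1$. Put $c=\sigma_{ij}$.

Let $k\ne i$ be a neighbour of $j$. It is not adjacent to $i$. By 2.2.2 and 4.1.2, with centre $j$, either $\sigma_{jk}=-c$, or $k$ has type E and $\sigma_{jk}=-2c$. So all such $k$ are on the same side of $j$. If there are none, $\Gamma'$ is a chain with $m=2$.

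Suppose that there is exactly one. If $\sigma_{jk}=-c$, apply the induction hypothesis to $\Gamma'\setminus\{i\}$ and its vertex $j$. If $\sigma_{jk}=-2c$, then $k$ has no other neighbour, by 4.1.3, and it is an end of type C.

Suppose that there are two, $k$ and $\tilde k$. By 2.2.3 they have the same type, and they form a triangle with apex $j$, before or after reflection at $j$. Neither edge can be $-2c$, for then $i$ would have two neighbours in that triangle. A third such vertex would also have two neighbours in it. By (A), $k$ and $\tilde k$ have no further neighbours. So $i,j,k$ form a chain and $\tilde k$ is an end of type D. ∎

**4.2.2. Theorem.** *Under 4.1.1, $\Gamma$ is equivalent to a classical diagram or to row 11.*

*Proof.* There are three cases.

*Case 1: some diagram contains a triangle.* Call it $\{1,1',2\}$, with apex $2$. Remove $1'$ and apply 4.2.1 to the vertex $1$. If $\sigma_{12}=\sigma_{1'2}$, then $1'$ is a left end of type D, by (A).

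Otherwise the two edges differ by $h$, and every pendant is of kind (b). By 4.2.1 the pendant is then an end of type C, and $N=4$. Reflection at $1$ gives row 11.

In the other two cases no diagram contains a triangle. By 2.2.3, an odd vertex then has at most two neighbours.

*Case 2: in some diagram an odd vertex $i$ has a neighbour $j$ of type B, or (EO) occurs with $(0,1)$.* In both situations $i$ is the only neighbour of $j$, by 2.2.2, 4.1.2 and 4.1.3. Remove $j$ and apply 4.2.1 to the vertex $i$. Then $j$ is a left end, of type B or C.

*Case 3: neither happens.* Every neighbour of an odd vertex has type E or O, and any two neighbours satisfy $u+w=0$ and $t=t'=0$. So reflections do not change the underlying graph.

A neighbour of an odd vertex is odd, or becomes odd by one reflection. Hence every vertex is odd in some diagram, and the graph is a path or a cycle.

Call a vertex *good* if it is odd and its edges (when there are two) are opposite, or if its label is minus each of its edges. Odd vertices are good, and by (2.2) goodness is invariant under reflections. So all vertices are good, and $\Gamma$ is a chain or a closed chain. ∎

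Together with 2.1.4, 2.2.4, 3.2.1 and 3.2.2, this proves that the list in Theorem 1 is complete.

## 5. Roots of unity.

We return to multiplicative notation.

*5.1. Why a bound is needed.* Let $\ell$ be an odd prime. Give one vertex the label $-1$, and the others primitive $\ell$-th roots of unity. Label the edges by arbitrary $\ell$-th roots of unity, subject only to $q_j\sigma_{1j}\ne1$ for the neighbours $j$ of the first vertex. All other vertices are Cartan, both before and after reflection at the first. So the diagram is regular, whatever its graph.

*5.2. Proof of Theorem 2.* Suppose that there are infinitely many exceptions $\Gamma_n$. The orders of the groups generated by their labels tend to infinity. Take a non-principal ultrafilter on the natural numbers, and let $\Gamma$ be the diagram whose labels are the classes of the label sequences in the ultrapower of $\mathbf C$. This field is isomorphic to $\mathbf C$. The diagram $\Gamma$ is connected and not torsion.

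Along any fixed sequence of reflections, the Cartan numbers of the $\Gamma_n$ are at most $b$. They are therefore constant for almost all $n$, in the sense of the ultrafilter. By Łoś's theorem these constants are the Cartan numbers of $\Gamma$. Thus $\Gamma$ is regular, and Theorem 1 applies to it.

If $\Gamma$ is of Cartan type, then so is almost every $\Gamma_n$. Otherwise a fixed sequence of reflections takes $\Gamma$ to a listed diagram, and only finitely many diagrams are equivalent to $\Gamma$ (see the Appendix). These facts, and the Cartan numbers of those diagrams, are expressed by finitely many equations and inequations in the labels.

So almost every $\Gamma_n$ is equivalent to a diagram of the same family and has the same real roots as $\Gamma$. This is a contradiction. ∎

*5.3. Corollary.* In each rank $N\ge3$, all but finitely many connected affine diagrams are of Cartan type or equivalent to a diagram in (2) or (3), where $q$ may be a root of unity.

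*Proof.* The subdiagrams of rank two are finite. Heckenberger's list of such diagrams [H2] consists of finitely many families, so their Cartan numbers are bounded by an absolute constant. Apply Theorems 1 and 2. ∎

*5.4. What remains.* Theorem 2 does not identify the exceptions. The defining relations and imaginary root multiplicities of the new affine algebras are also left open.

## Appendix. Examples.

We show that the listed diagrams are regular and of the stated type. The notation is additive.

Rows 1–5 are proper subdiagrams of rows 6–10, so among the exceptional diagrams only the affine ones need attention. In each case we exhibit a family of diagrams that is closed under reflection at its non-Cartan vertices. In the affine cases $\sigma(\delta,\cdot)$ is torsion. Once the real roots are known to be finite modulo $\delta$, it follows that only finitely many diagrams occur.

**Classical diagrams.** Every generic vertex is Cartan. Its reflection is orthogonal for $\sigma$, and acts modulo $\delta$ as a signed permutation of the $v_a$.

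By (2.2), reflection at an odd $\alpha_a$ gives the classical diagram in which $v_{a-1}$ and $v_a$ are interchanged. For $a=m$, a right end of type C becomes one of type D and conversely, while an end of type B changes its label $c$ to $h-c$. The left end behaves in the same way. An odd end of type D is exchanged with $\alpha_m$ by $v_m\mapsto-v_m$, and the closing vertex is treated by cyclic symmetry.

So all real roots lie, modulo $\delta$, among the vectors $\pm v_a\pm v_b$, $\pm v_a$, $\pm2v_a$. With at most one end the diagram is finite. With two ends or a closing vertex, $\delta$ is a positive combination of each basis, and the diagram is affine.

**Row 6.** Let the leaves have labels $y_1,y_2,y_3$, with sum $\epsilon$. Reflection at the centre $0$ makes all four vertices odd, with $\sigma_{0i}=y_i$ and $\sigma_{ij}=y_k+\epsilon$. If no edge is missing, reflection at any vertex gives a diagram of row 6.

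An edge, say $\sigma_{12}$, is missing only if $y_3=\epsilon=h$. Then reflection at $0$ or $3$ gives row 6. Reflection at $1$ or $2$ gives a 4-cycle with two opposite odd vertices, the other two being Cartan. Reflection at either odd vertex of the cycle leads back to the previous shape.

Modulo $\delta$, represent the centre by $f_1+f_2+f_3$ and the leaves by $-2f_i$. Reflections at Cartan vertices change the sign of one $f_i$. The other reflections keep the basis inside $\{\pm2f_i,\ \pm f_1\pm f_2\pm f_3\}$. The coordinates of $\delta$ are $(2;1,1,1)$ in the star and $(1,1,1,1)$ in the other shapes.

**Rows 7 and 8.** These have labels $\frac12(\alpha,\alpha)q$, plus $h$ for odd $\alpha$, and edges $(\alpha,\beta)q$, taken over the distinguished simple roots of $G(3)^{(1)}$ and $F(4)^{(1)}$. Since $q$ is generic, their reflections are the even and odd reflections of these two superalgebras. The latter are regular and affine [Le], [Ho], [Y].

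**Row 9.** Take vectors $f_a,g_a$, $a=1,2,3$, with $\sum f_a=\sum g_a=0$. Modulo $\delta$, represent the path by
$$f_1-f_2,\quad f_2-f_3,\quad f_3+g_3,\quad g_2-g_3,\quad g_1-g_2;\qquad\delta=(1,2,3,2,1).$$
Reflection at the centre gives a triangle with two pendants of kind (e):
$$f_1-f_2,\quad f_2+g_3,\quad-f_3-g_3,\quad f_3+g_2,\quad g_1-g_2;\qquad\delta=(1,2,1,2,1).$$
Reflection at $f_2+g_3$ gives
$$f_1+g_3,\quad-f_2-g_3,\quad f_2-f_3,\quad-f_1-g_1,\quad g_1-g_2 .$$
This has the same diagram as the previous basis, and is its image under $-1$ composed with a permutation of the indices. Reflection at $f_3+g_2$ is symmetric to this one, and reflections at generic vertices are permutations. So the real roots lie, modulo $\delta$, among the thirty vectors $f_a-f_b$, $g_a-g_b$, $\pm(f_a+g_b)$.

**Row 10.** The leaves are Cartan. Reflection at the centre replaces each leaf label $c$ by $\zeta-c$, and the result is again row 10. The Cartan numbers never change, and they form an affine Cartan matrix with $\delta=(1,2,1)$.

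**Row 11.** Reflection at the centre gives a triangle with a pendant of kind (b), with $x=y+h$. Reflection at either base vertex of the triangle gives row 11 again.

Reflection at the apex gives two adjacent odd vertices, each joined to two non-adjacent Cartan vertices with labels $x$ and $y$. Reflection at either odd vertex gives back a triangle with such a pendant.

The Cartan numbers are at every step the same as for $x=y$, which is a classical diagram with two ends. So the real roots are the same as for that diagram.

**Row 12.** Reflection at an odd vertex gives row 12 with $q$ replaced by $q+h$. All Cartan numbers are always $1$, so the real roots are those of $A_2^{(1)}$.

This completes the proof of Theorem 1.
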